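\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimC}{\dim_{\mathrm C}}
\newcommand{\dimT}{\dim_{\mathrm T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[Conformal Dimension of Finite Unions]{Conformal Dimension of Finite Unions and Quasisymmetric Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp addition and decomposition theorems for conformal dimension.
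If a compact metric space of topological dimension $n$ is a union of $m$
arbitrary sets, then one of them has conformal dimension at least $n-m+1$.
In the other direction, every metric space of Hausdorff dimension less than
$k+1$ is a union of $k+1$ sets of conformal dimension zero. In fact, it has an
uncountable family of such sets, any $k+1$ of which cover it. This statement
contains both Kovalev's gap theorem and the theorem of Qiu and Wang that
measures of finite dimension have conformal dimension zero. For covers of
$[0,1]^n$ by $m\le n+1$ sets, the infimum of the largest conformal dimension of
a piece is exactly $n-m+1$. No doubling condition is assumed. We also settle
the endpoint left open in Romney's question on singular quasisymmetric maps.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}

We first fix some terminology. In a metric space $(X,d)$, the open ball with
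center $x$ and radius $r$ is written $B_d(x,r)$. Diameter, $s$-dimensional
Hausdorff measure and Hausdorff dimension are written $\diam_d$,
$\mathcal H^s_d$ and $\dimH^d$. When no metric is indicated, it is $d$. The
topological (small inductive) dimension of a separable space is denoted by
$\dimT$. A \emph{continuum} is a compact connected metric space.

Following Tukia and V\"ais\"al\"a \cite{TV80}, we call a metric $D$ on $X$
\emph{quasisymmetrically equivalent} to $d$ if it induces the same topology and
\[
 \frac{D(x,a)}{D(x,b)}\le\eta\!\left(\frac{d(x,a)}{d(x,b)}\right)
\]
for some homeomorphism $\eta$ of $[0,\infty)$ and all distinct $x,a,b\in X$. An
embedding of $X$ in a metric space is \emph{quasisymmetric} if the pulled-back
metric has this property. Pansu's \emph{conformal dimension} \cite{P89} is
\[
 \dimC X=\inf\{\dimH^DX: D\text{ is quasisymmetrically equivalent to }d\}.
\]
For $E\subset X$, the number $\dimC E$ refers to $E$ as a metric space in its
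own right. It is monotone in $E$. We say that $E$ is \emph{conformally null in
$X$} if for each $p>0$ there is a metric $D$ on the whole of $X$,
quasisymmetrically equivalent to $d$, with $\dimH^DE\le p$. Such a set
satisfies $\dimC E=0$.

Two general facts restrict the values of conformal dimension. By Szpilrajn's
theorem \cite[Chapter~VII]{HW41}, $\dimC X\ge\dimT X$ for separable $X$. By
Kovalev's theorem \cite{Kov06}, $\dimC X<1$ implies $\dimC X=0$.

Unlike Hausdorff dimension, conformal dimension is not stable under finite
unions. Tukia \cite{T89} split $[0,1]$ into a set of small Hausdorff dimension
and a set with a quasisymmetric image of small Hausdorff dimension. Both pieces
have conformal dimension zero. Bate and Orponen \cite{BO18} found product
spaces of large conformal dimension in which sets of full measure can be
compressed to arbitrarily small dimension, and Romney \cite{R19} showed that
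$[0,1]^n$ is such a space. Recently Qiu and Wang \cite{QW26} proved that the
same is possible for every measure of finite Hausdorff dimension. Thus the
conformal dimension of a space depends on sets that a given measure ignores.
This suggests keeping track of all points, and asking the following.

\vspace{0.2cm}
\noindent\textit{\textbf{Question $1$.} Is every space of finite Hausdorff
dimension a finite union of sets of conformal dimension zero?}
\vspace{0.2cm}

\noindent\textit{\textbf{Question $2$.} If a space is divided into $m$ pieces,
how small can their conformal dimensions be?}
\vspace{0.2cm}

For an integer $m\ge1$, put
\[
 \dimC^{(m)}X=\inf\Bigl\{\max_{1\le i\le m}\dimC E_i:
 X=E_1\cup\dots\cup E_m\Bigr\}.
\]
The sets $E_i$ are arbitrary, and each is deformed by its own maps. Our main
result bounds this quantity from both sides.

\begin{theorem}\label{thm:main}
For every compact metric space $X$ and every $m\ge1$,
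\[
 \dimT X-m+1\le\dimC^{(m)}X\le\max\{\dimC X-m+1,\,0\}.
\]
The second inequality holds for every metric space.
\end{theorem}

The two bounds meet whenever Szpilrajn's inequality is an equality.

\begin{corollary}\label{cor:exact}
If $X$ is compact and $\dimC X=\dimT X=n<\infty$, then
\[
 \dimC^{(m)}X=n-m+1\qquad\text{for }1\le m\le n+1.
\]
\end{corollary}

\medskip
\noindent\textit{Example 1: the cube.}
Corollary~\ref{cor:exact} applies to $[0,1]^n$. The lower bound is much
stronger than the one supplied by topology. The Menger--Urysohn addition
theorem \cite[Chapter~III]{HW41} states that
\begin{equation}\label{eq:addition}
 \dimT(E\cup F)\le\dimT E+\dimT F+1
\end{equation}
for subsets of a separable metric space. It produces only a piece of dimension
at least $\lceil(n+1)/m\rceil-1$. For topological dimension this is optimal,
because the cube is a union of $n+1$ zero-dimensional sets. For instance,
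$[0,1]^{2k+1}$ is a union of two sets of topological dimension $k$, but however
it is divided in two, one piece has conformal dimension at least $2k$.

\medskip
\noindent\textit{Example 2: the Brownian sphere.}
This random metric $2$-sphere has Hausdorff dimension $4$ and is not doubling.
Miller and Tian \cite{MT26} proved that its conformal dimension is almost
surely $2$. Hence $\dimC^{(m)}$ almost surely equals $2,1,0$ for $m=1,2,3$.

\medskip
The upper bound in Theorem~\ref{thm:main} comes from a decomposition theorem,
which answers Question~1.

\begin{theorem}\label{thm:decomposition}
Let $X$ be a metric space, let $A\subset X$ have Hausdorff dimension
$s<\infty$, and put $k=\lfloor s\rfloor$. For every $\varepsilon>0$ there is a
family $(E_t)_{t\in\Lambda}$ of conformally null $G_\delta$ subsets of $X$,
indexed by a nonempty perfect set $\Lambda\subset[0,1]$, such that:
\begin{enumerate}
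\item[(i)] for $1\le\ell\le k$ and distinct $t_1,\dots,t_\ell\in\Lambda$,
\[
 \dimH\bigl(A\setminus(E_{t_1}\cup\dots\cup E_{t_\ell})\bigr)
 \le s-\ell+\varepsilon;
\]
\item[(ii)] every point of $A$ lies in $E_t$ for all but at most $k$ values
of $t$.
\end{enumerate}
\end{theorem}

In particular, $A$ is a union of $k+1$ sets of conformal dimension zero. The
cube shows that fewer do not suffice in general. For $k=0$ this is Kovalev's
theorem as stated above. The dimension-reduction theorem of Qiu and Wang
\cite[Theorem~1.3]{QW26} also follows, and the sets that realize it can be
listed before the measure is known.

\begin{corollary}\label{cor:measures}
In Theorem~\ref{thm:decomposition}, suppose that $A$ is Borel. If $\mu$ is any
$\sigma$-finite Borel measure with $\mu(X\setminus A)=0$, then
$\mu(X\setminus E_t)=0$ for all but countably many $t\in\Lambda$.
\end{corollary}

\begin{proof}
Replace $\mu$ by a finite measure with the same null sets. By (ii), every
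finite partial sum of $\sum_t\mu(X\setminus E_t)$ is at most $k\mu(X)$. So only
countably many terms are positive.
\end{proof}

The lower bound in Theorem~\ref{thm:main} requires a way to combine two metrics
$D_1$ and $D_2$, each of which makes one piece small. One would like a metric
below $\min\{D_1,D_2\}$, but Tukia's example shows that there need not be one.
We prove that such a metric exists, up to an arbitrarily small loss of
exponent, on a suitably placed separating set. Here a closed set $\Sigma$
\emph{separates} $A_0$ from $A_1$ if $X\setminus\Sigma$ is the union of
disjoint open sets $O_0\supset A_0$ and $O_1\supset A_1$.

\begin{theorem}\label{thm:separation}
Let $(X,d)$ be a continuum, and let $D_1,D_2$ be quasisymmetrically equivalent
to $d$. Let $A_0,A_1\subset X$ be disjoint nonempty closed sets, and let
$0<\varepsilon<1$. There are a closed set $\Sigma$ separating $A_0$ from $A_1$,
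a metric $D$ on $X$ quasisymmetrically equivalent to $d$, and a constant $C$
such that
\begin{equation}\label{eq:minimum}
 D(x,y)\le C\min\{D_1(x,y),D_2(x,y)\}^{1-\varepsilon}
 \qquad(x\in\Sigma,\ y\in X).
\end{equation}
\end{theorem}

The set $\Sigma$ is constructed one scale at a time. At each scale we move it
toward one side where $D_1$ contracts more, and toward the other side where
$D_2$ contracts more. It therefore passes from one side to the other only where
the two metrics contract at comparable rates, and there we can interpolate
between them at bounded cost. The conformal dimension of separating sets has
been studied before by DiMarco \cite{DM15}.

The metrics in Theorems~\ref{thm:decomposition} and~\ref{thm:separation} are
built from products of weights, one for each scale. This method goes back to
Keith and Laakso \cite{KL04} and Carrasco Piaggio \cite{CP13}, and it is used
in \cite{MT26,QW26}. We give a version based on test functions rather than
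chains, which works in any metric space. For Theorem~\ref{thm:decomposition}
we take from \cite{QW26} the idea of choosing the weights by random partitions
and telescoping the boundary probabilities. To it we add a large-deviation
estimate for the balls of a Hausdorff cover, which controls every point rather
than almost every point.

\medskip
Our last result concerns the sharpness of
Theorem~\ref{thm:decomposition}(i). Romney \cite[Section~1]{R19} raised the
following problem.

\vspace{0.2cm}
\noindent\textit{\textbf{Question $3$.} If a quasisymmetric map of $[0,1]^n$
sends $E$ to a set of dimension less than $n$, how small can
$\dimH([0,1]^n\setminus E)$ be?}
\vspace{0.2cm}

Qiu and Wang showed that it can be arbitrarily close to $n-1$
\cite[Theorem~1.4]{QW26}, and that it is at least $n-1$ if the image has
dimension less than $1$ \cite[Section~5]{QW26}. This leaves open the value
$n-1$ itself, as well as all images of dimension in $[1,n)$.

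\begin{theorem}\label{thm:singular}
Let $n\ge1$. If $F\subset[0,1]^n$ and $\dimH F\le n-1$, then
\[
 \dimC([0,1]^n\setminus F)=n.
\]
Consequently, for $a,b\in[0,n)$, there exist a quasisymmetric embedding $f$ of
$[0,1]^n$ and a set $E\subset[0,1]^n$ with
\[
 \dimH f(E)\le a\quad\text{and}\quad\dimH([0,1]^n\setminus E)\le b
\]
if and only if $a>0$ and $b>n-1$.
\end{theorem}

Thus $\varepsilon$ cannot be omitted from Theorem~\ref{thm:decomposition}(i).

\subsection{Theorems~\ref{thm:decomposition} and~\ref{thm:separation} imply
Theorem~\ref{thm:main}}

The deduction uses two further classical results.
\begin{enumerate}
\item[(A)] A compact metric space of finite topological dimension $N\ge1$
contains a continuum all of whose nonempty relatively open subsets have
dimension $N$. This follows from the Cantor manifold theorem
\cite[Theorem~VI.8]{HW41}.
\item[(B)] A quasisymmetric embedding of a dense subset of a metric space $O$
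into a complete space extends to a quasisymmetric embedding of $O$; see
\cite{TV80} or \cite[Proposition~10.11]{H01}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound we may assume that $m\ge2$ and $\dimC X<\infty$. Given
$\varepsilon>0$, change the metric quasisymmetrically so that
$s=\dimH X<\dimC X+\varepsilon$. Apply Theorem~\ref{thm:decomposition} with
$A=X$ and remove $m-1$ of the sets $E_t$. What remains is empty if $m-1>s$, and
has Hausdorff dimension at most $s-m+1+\varepsilon$ otherwise. The bound
follows as $\varepsilon\downarrow0$.

For the lower bound, fix an integer $k\ge0$. We prove by induction on $m$ that
a compact space $X=E_1\cup\dots\cup E_m$ with $\dimC E_i<k+1$ for all $i$
satisfies
\begin{equation}\label{eq:induction}
 \dimT X\le k+m-1.
\end{equation}
This suffices, since we may take $k=\lfloor\dimC^{(m)}X\rfloor$ when
$\dimC^{(m)}X$ is finite. The case $m=1$ is Szpilrajn's theorem.

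Let $m\ge2$ and $N=\dimT X$. By \eqref{eq:addition}, $N$ is finite, and we may
assume $N\ge1$. Let $Y\subset X$ be the continuum given by (A). There is a
nonempty relatively open set $O\subset Y$ such that each $E_i\cap O$ is either
empty or dense in $O$. To find it, start with $Y$ and examine the sets $E_i$ in
turn, passing to an open subset that misses $E_i$ whenever $E_i$ is not dense.
The set $O$ contains the closure of a nonempty relatively open subset of $Y$.
By (A) again, it contains a continuum $Z$ with $\dimT Z=N$.

If $E_1$ or $E_2$ misses $O$, the induction hypothesis applies to $Z$ and gives
\eqref{eq:induction}. Otherwise, for $i=1,2$, choose a quasisymmetric embedding
of $E_i\cap O$ into a complete space with image of Hausdorff dimension less
than $k+1$. Extend it to $O$ by (B). This gives metrics $D_1,D_2$ on $Z$,
quasisymmetrically equivalent to $d$, and a number $\varepsilon\in(0,1)$ with
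\[
 \dimH^{D_i}(E_i\cap Z)<(1-\varepsilon)(k+1),\qquad i=1,2.
\]
Apply Theorem~\ref{thm:separation} to any two disjoint nonempty closed subsets
of $Z$. By \eqref{eq:minimum}, both $E_1\cap\Sigma$ and $E_2\cap\Sigma$ have
Hausdorff dimension less than $k+1$ in the \emph{same} metric $D$. Hence
\[
 \dimC\bigl((E_1\cup E_2)\cap\Sigma\bigr)<k+1.
\]
The compact set $\Sigma$ is thus a union of $m-1$ sets of conformal dimension
less than $k+1$, so $\dimT\Sigma\le k+m-2$. In particular, each point of $Z$ has
arbitrarily small neighborhoods whose boundaries have dimension at most
$k+m-2$. Therefore $N=\dimT Z\le k+m-1$.
\end{proof}

\medskip
The remaining sections are arranged as follows. The construction of metrics
is in Section~\ref{sec:metrics}. It is applied to random partitions in
Section~\ref{sec:decomposition}, which proves Theorem~\ref{thm:decomposition},
and to a pair of metrics in Section~\ref{sec:separation}, which proves
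Theorem~\ref{thm:separation}. Section~\ref{sec:singular} contains the proof of
Theorem~\ref{thm:singular}.

Two matters are left open. We have not decided whether the lower bound in
Theorem~\ref{thm:main} extends to all separable spaces, or whether the infimum
defining $\dimC^{(m)}[0,1]^n$ is attained when $2\le m\le n$.

\section{Smoothings and quasisymmetric metrics}\label{sec:metrics}

In this section $(X,d)$ is an arbitrary metric space. We fix
$0<\alpha\le10^{-4}$ and write
\[
 r_n=\alpha^n\quad(n\in\Z),\qquad \osc(u,E)=\sup_Eu-\inf_Eu.
\]
Subsection~\ref{subsec:smoothings} introduces operators that reduce the
oscillation of a function from one scale to the next.
Subsection~\ref{subsec:metric} turns a sequence of such operators into a
metric. All functions are real-valued, and they need not be measurable.

\subsection{Smoothings}\label{subsec:smoothings}

Let $n\in\Z$ and $b:X\to(0,\frac12]$. A \emph{level-$n$ smoothing with factor
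$b$} is a map $S$, not necessarily linear, from the bounded functions on $X$ to
themselves, such that for all $u$ and $x$,
\begin{gather}
 \inf_{B(x,r_{n-1}/2)}u\le Su(x)\le\sup_{B(x,r_{n-1}/2)}u,\label{eq:range}\\
 \osc\bigl(Su,B(x,2r_n)\bigr)\le b(x)\osc\bigl(u,B(x,r_{n-1}/2)\bigr).
 \label{eq:factor}
\end{gather}
Our smoothings are made from the following averages.

\begin{lemma}\label{lem:average}
Let $D$ be a metric on $X$, and let $R:X\to(0,\infty)$ be $1$-Lipschitz for
$D$. Put $U_x=B_D(x,R(x))$, and for bounded $u$ define
\[
 Tu(x)=2\int_0^{1/2}M_x(t)\,dt,\qquad M_x(t)=\sup_{B_D(x,tR(x))}u.
\]
Then $\inf_{U_x}u\le Tu(x)\le\sup_{U_x}u$, and
\begin{equation}\label{eq:average}
 |Tu(x)-Tu(y)|\le\frac{4D(x,y)}{\min\{R(x),R(y)\}}\osc(u,U_x\cup U_y).
\end{equation}
\end{lemma}

\begin{proof}
The function $M_x$ is monotone, so the integral exists, and the first assertion
is clear. Put $h=2D(x,y)/R(y)$. By symmetry it is enough to show that
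$Tu(x)-Tu(y)\le2h\osc(u,U_x\cup U_y)$. For $h>1/2$ this follows from the first
assertion. For $h\le1/2$ and $0<t\le1/2$, the ball $B_D(x,tR(x))$ lies in
$B_D(y,(t+h)R(y))$. Thus $M_x(t)\le M_y(t+h)$, and
\[
 Tu(x)-Tu(y)\le2\int_{1/2}^{1/2+h}M_y\,dt-2\int_0^hM_y\,dt
 \le2h\osc(u,U_y).\qedhere
\]
\end{proof}

If $\mathcal P$ is a partition of $X$, then $\mathcal P(x)$ denotes the cell
of $x$.

\begin{lemma}\label{lem:partition-smoothing}
Let $0<\beta\le1/2$, and let $\mathcal P$ be a partition of $X$ into sets of
diameter at most $r_{n-1}/100$. There is a level-$n$ smoothing with factor
\[
 b(x)=\begin{cases}
 \beta,&B(x,2r_n)\subset\mathcal P(x),\\
 1/2,&\text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
Write $r=r_{n-1}$, and take $T$ from Lemma~\ref{lem:average} with $D=d$ and
$R\equiv r/4$. Mark one point in each cell, let $c(x)$ be the marked point of
$\mathcal P(x)$, and set $Su(x)=Tu(c(x))$. If $y\in B(x,2r_n)$, then
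$c(y)\in B(x,r/64)$, so $U_{c(y)}\subset B(x,r/2)$. This gives
\eqref{eq:range}. By \eqref{eq:average}, it also gives \eqref{eq:factor} with
the factor $4(r/32)/(r/4)=1/2$. If $B(x,2r_n)\subset\mathcal P(x)$, then $Su$
is constant on that ball.
\end{proof}

\subsection{The metric}\label{subsec:metric}

The next proposition plays the role of \cite[Proposition~2.4]{QW26}.

\begin{proposition}\label{prop:metric}
Let $0<\beta\le1/2$. Suppose that for every $n\ge1$ there is a level-$n$
smoothing $S_n$ with factor $b_n:X\to[\beta,\frac12]$. Then there is a metric
$D$ on $X$, quasisymmetrically equivalent to $d$, such that
\begin{equation}\label{eq:diameter}
 \diam_DB(x,r_n/4)\le\prod_{j=1}^nb_j(x)\qquad(x\in X,\ n\ge1).
\end{equation}
\end{proposition}

\begin{proof}
For $n\le0$, Lemma~\ref{lem:partition-smoothing}, applied to the partition into
points, gives a level-$n$ smoothing $S_n$ with factor $b_n\equiv1/2$. Put
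$L=\log(1/\beta)$ and
\[
 a_n(x)=\inf_{z\in X}b_n(z)\,e^{Ld(x,z)/r_n},\qquad n\in\Z.
\]
Then $\beta\le a_n\le b_n$, and $\log a_n$ is $(L/r_n)$-Lipschitz. Moreover,
\begin{equation}\label{eq:a-factor}
 \osc\bigl(S_nu,B(x,r_n)\bigr)\le a_n(x)\osc\bigl(u,B(x,r_{n-1})\bigr).
\end{equation}
Indeed, if $d(x,z)<r_n$, then \eqref{eq:factor} at the point $z$ gives this
inequality with $b_n(z)$ in place of $a_n(x)$. The other points $z$ contribute
values of at least $1$, so they do not affect the infimum.

Let $\pi_n=2^{-n}$ for $n\le0$ and $\pi_n=a_1\cdots a_n$ for $n\ge1$. For all
$n\in\Z$ we have $\pi_n=a_n\pi_{n-1}$. Since $\sum_{j\le n}L/r_j\le2L/r_n$, we
obtain
\begin{equation}\label{eq:pi}
 \beta\le\frac{\pi_n(x)}{\pi_{n-1}(x)}\le\frac12,
 \qquad
 \pi_n(z)\ge\beta^{2d(x,z)/r_n}\pi_n(x).
\end{equation}
Let $\mathcal U$ be the set of functions $u$ such that
\begin{equation}\label{eq:class}
 \osc\bigl(u,B(z,r_n/4)\bigr)\le\pi_n(z)\qquad\text{for all }z\in X,\ n\in\Z,
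\end{equation}
and define
\[
 D(x,y)=\sup_{u\in\mathcal U}|u(x)-u(y)|.
\]
This function is symmetric, satisfies the triangle inequality, and satisfies
\eqref{eq:diameter}.

\medskip
\noindent{\itshape Claim 1. If $m\in\Z$ and $2r_m\le d(x,y)<2r_{m-1}$, then
\[
 \beta^4\pi_m(x)\le D(x,y)\le\beta^{-2}\pi_m(x).
\]\par}

Since $y\in B(x,r_{m-2}/4)$, we have $D(x,y)\le\pi_{m-2}(x)$, which gives the
upper bound. For the lower bound, put $h=\beta^4\pi_m(x)$ and define
\[
 u_m=h\mathbf 1_{B(x,r_m)},\qquad u_n=S_nu_{n-1}\quad(n>m).
\]
If $B(z,r_m)$ meets $B(x,r_m)$, then $\pi_m(z)\ge h$ by \eqref{eq:pi}.
Therefore
\begin{equation}\label{eq:un}
 \osc\bigl(u_n,B(z,r_n)\bigr)\le\pi_n(z)\qquad(z\in X)
\end{equation}
holds for $n=m$, and by \eqref{eq:a-factor} it holds for all $n\ge m$. From
\eqref{eq:range} and \eqref{eq:un} we get $|u_{n+1}-u_n|\le2^{-n}$, so $u_n$
converges to a function $u$.

Since $\sum_{j\ge n}r_j/2<3r_n/4$, repeated use of \eqref{eq:range} shows that
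\[
 \inf_{B(z,3r_n/4)}u_n\le u(z)\le\sup_{B(z,3r_n/4)}u_n
 \qquad(z\in X,\ n\ge m).
\]
Together with \eqref{eq:un}, this proves \eqref{eq:class} for $n\ge m$. The
case $n=m$ also shows that $0\le u\le h$, that $u(x)=h$, and that $u$ vanishes
outside $B(x,2r_m)$. Now let $n<m$. If $B(z,r_n/4)$ meets $B(x,2r_m)$, then
$d(x,z)<r_n$, and so $\pi_n(z)\ge\beta^2\pi_n(x)\ge h$. Hence \eqref{eq:class}
holds for these $n$ too. Thus $u\in\mathcal U$ and $D(x,y)\ge u(x)-u(y)=h$.
This proves Claim~1.

\medskip
\noindent{\itshape Claim 2. $D$ is a metric quasisymmetrically equivalent to
$d$.\par}
\medskip

By Claim~1, $D$ is a metric and induces the same topology as $d$. Let $x,y,y'$
be distinct, and let $m,m'$ be the integers associated in Claim~1 with $(x,y)$
and $(x,y')$. With $t=d(x,y)/d(x,y')$ we have $\alpha^{m-m'}<t/\alpha$. Write
$1/2=\alpha^{\gamma_1}$ and $\beta=\alpha^{\gamma_2}$. Then Claim~1 and
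\eqref{eq:pi} give
\[
 \frac{D(x,y)}{D(x,y')}
 \le\beta^{-6}\max\{2^{-(m-m')},\beta^{m-m'}\}
 \le\beta^{-6}\bigl((t/\alpha)^{\gamma_1}+(t/\alpha)^{\gamma_2}\bigr).
\]
This proves Claim~2 and the proposition.
\end{proof}

\section{Proof of the decomposition theorem}\label{sec:decomposition}

We cover $A$ efficiently by balls and choose an independent random partition at
each level. A ball of radius $r$ can be compressed unless its center is near a
cell boundary at nearly all levels above $r$. We show that this has probability
not much larger than $r$. Each independent trial therefore removes almost one
unit of dimension from the set still to be covered.

\subsection{Random partitions}

We use the partitions of Calinescu, Karloff and Rabani \cite{CKR05}, with the
logarithmic estimate of Fakcharoenphol, Rao and Talwar \cite{FRT04}; see also
\cite{MN07}. The following form is \cite[Lemma~3.2]{QW26}, except that full
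support is not assumed. We recall the short proof.

\begin{lemma}\label{lem:random}
Let $\mu$ be a probability measure concentrated on a countable subset of a
metric space $X$, and let $0<t\le\Delta/8$. There is a random partition
$\mathcal P$ of $X$ into sets of diameter at most $\Delta$ with the following
property. For each atom $x$ of $\mu$, the inclusion
$B(x,t)\subset\mathcal P(x)$ holds outside an event of probability at most
\[
 \frac{8t}{\Delta}\log\frac{\mu(B(x,\Delta))}{\mu(B(x,\Delta/8))}.
\]
\end{lemma}

\begin{proof}
Let $R,Z_1,Z_2,\dots$ be independent, with $R$ uniform on
$[\Delta/4,\Delta/2]$ and each $Z_i$ of law $\mu$. As cells take the nonempty
sets $B(Z_i,R)\setminus\bigcup_{j<i}B(Z_j,R)$, together with the singletons not
covered by them. Suppose that some $Z_i$ lies in $B(x,R+t)$, and that the first
such $Z_i$ lies in $B(x,R-t)$. Then $B(x,t)$ is contained in the cell made from
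$Z_i$. Write $v(r)=\mu(B(x,r))$. Given $R$, the supposition fails with
probability
\[
 1-\frac{v(R-t)}{v(R+t)}\le\log v(R+t)-\log v(R-t).
\]
As $\log v$ is nondecreasing, the integral of the right side over
$[\Delta/4,\Delta/2]$ is at most $2t\log(v(\Delta)/v(\Delta/8))$. Dividing by
$\Delta/4$ finishes the proof.
\end{proof}

We also need Mycielski's theorem \cite{Myc67}: \emph{if
$N_\ell\subset[0,1]^\ell$ is a Lebesgue null set for each $\ell\ge1$, then
there is a nonempty perfect set $\Lambda\subset[0,1]$ such that no
$\ell$-tuple of distinct points of $\Lambda$ belongs to $N_\ell$.}

\subsection{The conformally null sets}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
We may assume that $A$ is nonempty. Choose $\sigma>s$ close to $s$ and
$\theta\in(0,1/2)$ close to $0$, so that the numbers
$\sigma_\ell=\sigma-\ell(1-2\theta)$ satisfy
\begin{equation}\label{eq:exponents}
 0<\sigma_\ell\le s-\ell+\varepsilon\quad(1\le\ell\le k),
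 \qquad\sigma_{k+1}\le0.
\end{equation}
Next choose $\alpha\le10^{-4}$ so small that
\begin{equation}\label{eq:q}
 q:=1600\,\sigma\alpha\log(1/\alpha)\le1,
 \qquad e\,q^{1-\theta}\le\alpha^{1-2\theta}.
\end{equation}

Since $\mathcal H^\sigma(A)=0$, for each $i\ge1$ we can cover $A$ by countably
many balls $B(x,r_n/4)$, $n\ge1$, for which the sum of the numbers $r_n^\sigma$
is at most $2^{-i}$. List the balls of all these covers as
$B_j=B(x_j,r_{n_j}/4)$, $j\ge1$. Then
\begin{equation}\label{eq:cover}
 \sum_jr_{n_j}^\sigma\le1,
\end{equation}
and every point of $A$ lies in $B_j$ for infinitely many $j$. Let $\mu$ be the
probability measure proportional to $\sum_jr_{n_j}^\sigma\delta_{x_j}$. It
satisfies $\mu(\{x_j\})\ge r_{n_j}^\sigma$.

For $n\ge1$, let $\mathcal P_n$ be independent partitions given by
Lemma~\ref{lem:random} with $\Delta_n=r_{n-1}/100$ and $t=2r_n$. They depend on
countably many independent random variables, so we may take the underlying
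probability space to be $[0,1]$ with Lebesgue measure. Let $J_{n,j}$ be the
indicator of the exceptional event for $\mathcal P_n$ and $x_j$, and put
$Y_j=\sum_{n=1}^{n_j}J_{n,j}$. Call $j$ \emph{bad} for the outcome
$\omega\in[0,1]$ if $Y_j(\omega)>(1-\theta)n_j$, and \emph{good} otherwise.
Define the $G_\delta$ set
\[
 E_\omega=\{x\in X:x\in B_j\text{ for infinitely many $j$ that are good for }
 \omega\}.
\]

\medskip
\noindent{\itshape Claim 1. Every $E_\omega$ is conformally null in $X$.\par}
\medskip

Given $p>0$, choose $0<\beta\le1/2$ with $\beta^{\theta p}\le\alpha^\sigma$.
Apply Lemma~\ref{lem:partition-smoothing} to each $\mathcal P_n(\omega)$, and
let $D$ be the metric from Proposition~\ref{prop:metric}. If $j$ is good, then
$b_n(x_j)=\beta$ for at least $\theta n_j$ of the levels $n\le n_j$. Hence
\[
 (\diam_DB_j)^p\le\beta^{\theta pn_j}\le r_{n_j}^\sigma.
\]
Every tail of the sequence of good balls covers $E_\omega$. By
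\eqref{eq:cover}, $\mathcal H^p_D(E_\omega)=0$, and Claim~1 follows.

\medskip
\noindent{\itshape Claim 2. The probability that $j$ is bad is at most
$r_{n_j}^{1-2\theta}$.\par}
\medskip

We have $8t/\Delta_n=1600\alpha$ and $\Delta_{n+1}\le\Delta_n/8$. The bounds in
Lemma~\ref{lem:random} therefore telescope to give
\[
 \E Y_j\le1600\alpha\log\frac1{\mu(\{x_j\})}\le qn_j.
\]
For fixed $j$ the indicators $J_{n,j}$ are independent, so
\[
 \E\,q^{-Y_j}\le\prod_{n=1}^{n_j}\bigl(1+q^{-1}\E J_{n,j}\bigr)
 \le\exp(q^{-1}\E Y_j)\le e^{n_j}.
\]
By Markov's inequality, $j$ is bad with probability at most
$(e\,q^{1-\theta})^{n_j}$. Claim~2 now follows from \eqref{eq:q}.

\medskip
For $1\le\ell\le k+1$, let $I(\omega_1,\dots,\omega_\ell)$ be the set of
indices that are bad for all of $\omega_1,\dots,\omega_\ell$. By Claim~2 and
\eqref{eq:cover}, the function
\begin{equation}\label{eq:bad-sum}
 (\omega_1,\dots,\omega_\ell)\longmapsto
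 \sum_{j\in I(\omega_1,\dots,\omega_\ell)}r_{n_j}^{\sigma_\ell}
\end{equation}
has integral at most $1$ over $[0,1]^\ell$. Mycielski's theorem gives a
nonempty perfect set $\Lambda$ such that \eqref{eq:bad-sum} is finite for every
$\ell\le k+1$ and every $\ell$-tuple of distinct points of $\Lambda$.

Fix such a tuple $(t_1,\dots,t_\ell)$, and put
$F=A\setminus(E_{t_1}\cup\dots\cup E_{t_\ell})$. A point of $F$ lies in $B_j$
for infinitely many $j$, and only finitely many of these indices are good for
some $t_i$. So it lies in $B_j$ for infinitely many $j\in I(t_1,\dots,t_\ell)$.
If $\ell\le k$, the convergence of \eqref{eq:bad-sum} gives
$\mathcal H^{\sigma_\ell}(F)=0$, and (i) follows from \eqref{eq:exponents}. If
$\ell=k+1$, every term of \eqref{eq:bad-sum} is at least $1$. Then
$I(t_1,\dots,t_\ell)$ is finite and $F$ is empty, which is (ii).
\end{proof}

\section{Proof of the separation theorem}\label{sec:separation}

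Throughout this section, $X,D_1,D_2,A_0,A_1$ and $\varepsilon$ are as in
Theorem~\ref{thm:separation}. Subsection~\ref{subsec:two} attaches an averaging
operator to each metric. Subsection~\ref{subsec:step} combines the two
operators at a single level, and Subsection~\ref{subsec:limit} iterates this
step.

\subsection{Averaging in the two metrics}\label{subsec:two}

Rescale $d$ so that $\dist(A_0,A_1)=2$. Let $\eta$ be a distortion function for
both $D_1$ and $D_2$, with $\eta(1)\ge1$. Put
\[
 \delta_i(x,r)=\diam_{D_i}B(x,r),\qquad H=2\eta(8),\qquad K=4H^3,
 \qquad C_0=4KH^4.
\]
These constants depend only on $\eta$. We now fix $\alpha\le10^{-4}$ so small
that $\tau=2\eta(2\alpha)$ satisfies
\begin{equation}\label{eq:alpha}
 C_0\tau\le\tfrac12,\qquad C_0\tau^\varepsilon\le1.
\end{equation}

The definition of quasisymmetry gives
\begin{equation}\label{eq:qs1}
 \delta_i(x,r)\le2\eta\bigl(r/d(x,y)\bigr)D_i(x,y)\qquad(y\ne x,\ r>0).
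\end{equation}
Since $X$ is connected and has diameter at least $2$, for $0<r'\le2$ there is a
point $y$ with $d(x,y)=r'/2$. Hence
\begin{equation}\label{eq:qs2}
 \delta_i(x,r)\le2\eta(2r/r')\,\delta_i(x,r')\qquad(r>0,\ 0<r'\le2).
\end{equation}
In particular, if $r\le1$ and $d(x,y)\le2r$, then
\begin{equation}\label{eq:qs3}
 \delta_i(y,r)\le\delta_i(y,2r)\le\delta_i(x,4r)\le H\delta_i(x,r).
\end{equation}
For $n\ge1$, define the rate at which $D_i$ contracts at level $n$ by
\[
 \rho_{i,n}(x)=\frac{\delta_i(x,r_n)}{\delta_i(x,r_{n-1})}.
\]
By \eqref{eq:qs2} and \eqref{eq:qs3},
\begin{gather}
 \frac1{2\eta(2/\alpha)}\le\rho_{i,n}(x)\le\tau,\label{eq:rho-bounds}\\
 \rho_{i,n}(y)\le H^2\rho_{i,n}(x)\quad\text{if }d(x,y)\le2r_n.
 \label{eq:rho-near}
\end{gather}

\begin{lemma}\label{lem:two}
For $i=1,2$ and $n\ge1$ there is a level-$n$ smoothing $T_{i,n}$ with factor
$K\rho_{i,n}$.
\end{lemma}

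\begin{proof}
The proposed factor is at most $1/2$ by \eqref{eq:alpha}. Write $r=r_{n-1}$ and
\[
 R(x)=\sup\{t>0:\diam_dB_{D_i}(x,t)\le r/4\}.
\]
By \eqref{eq:qs1}, a point $y$ with $d(x,y)\ge r/8$ has
$D_i(x,y)\ge\delta_i(x,r)/H$. Thus
\[
 R(x)\ge\delta_i(x,r)/H>0.
\]
Also $R(x)<\infty$, because $X$ is bounded for $D_i$ and $\diam_dX\ge2$. The
inclusion $B_{D_i}(y,t-D_i(x,y))\subset B_{D_i}(x,t)$ shows that $R$ is
$1$-Lipschitz for $D_i$.

Let $T_{i,n}$ be the operator of Lemma~\ref{lem:average} for $D_i$ and $R$.
Every point of $U_y$ is within $d$-distance $r/4$ of $y$. So
$U_y\subset B(x,r/2)$ for $y\in B(x,2r_n)$, and in particular \eqref{eq:range}
holds. For $y,y'\in B(x,2r_n)$, inequality \eqref{eq:qs3} gives
\[
 D_i(y,y')\le H\delta_i(x,r_n),\qquad
 \min\{R(y),R(y')\}\ge\delta_i(x,r)/H^2.
\]
Substituting in \eqref{eq:average} yields \eqref{eq:factor} with factor
$4H^3\rho_{i,n}(x)$.
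\end{proof}

\subsection{Moving the separator at one level}\label{subsec:step}

We record the two sides of an approximate separator by a function with values
$0$ and $1$. The next lemma adjusts this function so that, along the new
separator, one smoothing achieves the smaller of the two rates.

\begin{lemma}\label{lem:step}
Let $n\ge1$ and $\chi:X\to\{0,1\}$. There is a function $\chi':X\to\{0,1\}$
with the following properties.
\begin{enumerate}
\item[(i)] If $\chi$ is constant on $B(x,r_{n-1}/2)$, then $\chi'(x)=\chi(x)$.
\item[(ii)] There is a level-$n$ smoothing with factor
\[
 b(x)=\begin{cases}
 1/2,&\chi'\text{ is constant on }B(x,2r_n),\\
 C_0\min\{\rho_{1,n}(x),\rho_{2,n}(x)\},&\text{otherwise.}
 \end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$ from $\rho_{i,n}$ and $T_{i,n}$. Set
\[
 W=\{\rho_1\le\rho_2\},\qquad f=T_1\chi,\qquad
 \lambda=\min\{1,\max\{0,3f-1\}\}.
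\]
Thus $\lambda=0$ where $f\le1/3$, and $\lambda=1$ where $f\ge2/3$. Let $\chi'$
be the indicator function of
\[
 \{x\in W:f(x)>1/6\}\cup\{x\notin W:f(x)>5/6\},
\]
and define
\[
 Su=(1-\lambda)T_1u+\lambda T_2u.
\]
If $\chi$ is constant on $B(x,r_{n-1}/2)$, then $f(x)=\chi(x)$, and (i)
follows. Since $Su(x)$ is a convex combination of $T_1u(x)$ and $T_2u(x)$, the
map $S$ satisfies \eqref{eq:range}.

To check \eqref{eq:factor}, fix $u$ and $x$, and put $B=B(x,2r_n)$ and
$V=\osc(u,B(x,r_{n-1}/2))$. By Lemma~\ref{lem:two} and \eqref{eq:alpha},
\begin{equation}\label{eq:oscillations}
 \osc(T_iu,B)\le K\rho_i(x)V,\qquad
 \osc(f,B)\le K\rho_1(x)<\tfrac16.
\end{equation}
The proof of that lemma shows that, on $B$, both $T_1u$ and $T_2u$ lie between
the infimum and the supremum of $u$ on $B(x,r_{n-1}/2)$. So
$|T_2u-T_1u|\le V$ on $B$. For $y,y'\in B$ we have
\begin{align*}
 Su(y)-Su(y')={}&(1-\lambda(y))\bigl(T_1u(y)-T_1u(y')\bigr)\\
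 &+\lambda(y)\bigl(T_2u(y)-T_2u(y')\bigr)\\
 &+(\lambda(y)-\lambda(y'))\bigl(T_2u(y')-T_1u(y')\bigr).
\end{align*}
As $\osc(\lambda,B)\le3K\rho_1(x)$, it follows that
\begin{equation}\label{eq:max}
 \osc(Su,B)\le4K\max\{\rho_1(x),\rho_2(x)\}V.
\end{equation}
This is at most $V/2$ by \eqref{eq:alpha}. It remains to treat points $x$ for
which $\chi'$ is not constant on $B$. There are three cases.

\smallskip
\noindent\emph{Case 1: $B\subset W$.} Since $\chi'$ vanishes somewhere in $B$,
we have $f\le1/6$ at some point of $B$. By \eqref{eq:oscillations}, $f\le1/3$
on all of $B$. Hence $Su=T_1u$ on $B$, and $\osc(Su,B)\le K\rho_1(x)V$. Here
$\rho_1(x)$ is the smaller rate, because $x\in W$.

\smallskip
\noindent\emph{Case 2: $B\cap W=\varnothing$.} Since $\chi'$ equals $1$
somewhere in $B$, we have $f>5/6$ at some point of $B$, and so $f\ge2/3$ on
$B$. Hence $Su=T_2u$ on $B$, and $\osc(Su,B)\le K\rho_2(x)V$. Now $\rho_2(x)$
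is the smaller rate.

\smallskip
\noindent\emph{Case 3: $B$ meets both $W$ and its complement.} For
$y\in B\cap W$, inequality \eqref{eq:rho-near} gives
\[
 \rho_1(x)\le H^2\rho_1(y)\le H^2\rho_2(y)\le H^4\rho_2(x).
\]
A point of $B\setminus W$ gives $\rho_2(x)\le H^4\rho_1(x)$ in the same way.
Thus the right side of \eqref{eq:max} is at most
$C_0\min\{\rho_1(x),\rho_2(x)\}V$.

\smallskip
In each case \eqref{eq:factor} holds with the factor stated in (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:separation}}\label{subsec:limit}

Let $\chi_0$ be the indicator function of $\{x:\dist(x,A_1)<1\}$. For $n\ge1$,
apply Lemma~\ref{lem:step} at level $n$ to $\chi_{n-1}$. This produces a
function $\chi_n$ and a level-$n$ smoothing with a factor $b_n$. By
\eqref{eq:alpha} and \eqref{eq:rho-bounds}, all these factors take values in
$[\beta,\frac12]$, where $\beta=1/(2\eta(2/\alpha))$. Let $D$ be the metric
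given by Proposition~\ref{prop:metric}.

For $c\in\{0,1\}$, set
\[
 O_c=\{x\in X:\chi_n\equiv c\text{ on }B(x,r_n)\text{ for some }n\ge0\}.
\]
Taking $n=0$ shows that $A_c\subset O_c$. Suppose that $\chi_n\equiv c$ on
$B(x,r_n)$. Since $\sum_{j\ge n}r_j/2<3r_n/4$, Lemma~\ref{lem:step}(i) shows
that $\chi_j\equiv c$ on $B(x,r_n/4)$ for all $j\ge n$. It follows that
$B(x,r_n/8)\subset O_c$, so $O_c$ is open. It also follows that
$\chi_j(x)=c$ for all large $j$, so $O_0$ and $O_1$ are disjoint. Therefore
\[
 \Sigma=X\setminus(O_0\cup O_1)
\]
is closed and separates $A_0$ from $A_1$.

Let $x\in\Sigma$ and $i\in\{1,2\}$. No $\chi_n$ is constant on $B(x,r_n)$. By
Lemma~\ref{lem:step}(ii), \eqref{eq:alpha} and \eqref{eq:rho-bounds},
\[
 b_n(x)\le C_0\rho_{i,n}(x)\le\rho_{i,n}(x)^{1-\varepsilon}\qquad(n\ge1).
\]
The product of the rates telescopes, and \eqref{eq:diameter} gives
\begin{equation}\label{eq:telescoped}
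 \diam_DB(x,r_n/4)\le
 \left(\frac{\delta_i(x,r_n)}{\delta_i(x,1)}\right)^{1-\varepsilon}.
\end{equation}
The denominator is bounded below independently of $x$, by \eqref{eq:qs2} with
$r=2\diam X$ and $r'=1$.

If $0<d(x,y)<r_1/4$, choose $n\ge1$ with $r_{n+1}/4\le d(x,y)<r_n/4$. Then
$\delta_i(x,r_n)\le2\eta(4/\alpha)D_i(x,y)$ by \eqref{eq:qs1}, and
\eqref{eq:telescoped} yields
\[
 D(x,y)\le CD_i(x,y)^{1-\varepsilon},
\]
with $C$ independent of $x$ and $y$. On the compact set of pairs with
$d(x,y)\ge r_1/4$, the metric $D$ is bounded above and $D_i$ is bounded away
from zero. The same inequality thus holds there after enlarging $C$. As it
holds for both values of $i$, we obtain \eqref{eq:minimum}.\qed

\section{Exceptional sets of singular quasisymmetric maps}\label{sec:singular}

We prove Theorem~\ref{thm:singular} by the length--volume argument used by
Bishop and Tyson \cite{BT01}. The additional observation is that H\"older
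continuity makes a set of dimension $n-1$ negligible in that argument.

Put $Q=[0,1]^n$, and let $D$ be quasisymmetrically equivalent to the Euclidean
metric on $Q$. We need two standard facts. First, the identity map between the
two metrics is H\"older continuous in both directions
\cite[Corollary~11.5]{H01}. Second, intersecting subsets of $Q$ with comparable
Euclidean diameters have comparable $D$-diameters
\cite[Proposition~10.8]{H01}.

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Let $\dimH F\le n-1$ and $E=Q\setminus F$. Clearly $\dimC E\le n$. Suppose that
$\dimC E<n$. Since $E$ is dense in $Q$, fact (B) provides a metric $D$ on $Q$,
quasisymmetrically equivalent to the Euclidean metric, with
$\mathcal H^n_D(E)=0$. Choose $\gamma>0$ such that $D(x,y)\le C|x-y|^\gamma$.
Below, $\ell(I)$ is the side length of a closed dyadic cube $I\subset Q$, and
constants may depend on $D$ and $n$.

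Fix $\kappa>0$. Cover $E$ by sets $U_j\subset Q$, with Euclidean diameters in
$(0,1)$, such that $\sum_j(\diam_DU_j)^n<\kappa$. Each $U_j$ meets at most
$3^n$ dyadic cubes with $\diam U_j<\ell(I)\le2\diam U_j$, and each of these has
$\diam_DI\le C\diam_DU_j$. Keeping only the maximal cubes so obtained, we get a
cover $\mathcal E$ of $E$ with
\[
 \sum_{I\in\mathcal E}(\diam_DI)^n\le C\kappa,
 \qquad\sum_{I\in\mathcal E}\ell(I)^n\le1.
\]
Since $\dimH F<n-1+\gamma$, there is also a cover $\mathcal F$ of $F$ by dyadic
cubes with $\sum_{I\in\mathcal F}\ell(I)^{n-1+\gamma}<\kappa$.

Let $c>0$ be the $D$-distance between the faces $\{x_1=0\}$ and $\{x_1=1\}$.
For $y\in[0,1]^{n-1}$, the segment $[0,1]\times\{y\}$ is connected and joins
these faces. So the $D$-diameters of the cubes of $\mathcal E\cup\mathcal F$
that meet it sum to at least $c$. Integrating in $y$ and applying H\"older's
inequality to the sum over $\mathcal E$, we find
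\[
 c\le\sum_{I\in\mathcal E\cup\mathcal F}\ell(I)^{n-1}\diam_DI
 \le(C\kappa)^{1/n}+C\kappa.
\]
For $n=1$ this holds without integration. For small $\kappa$ it is a
contradiction. Hence $\dimC E=n$.

Now let $a,b\in[0,n)$, and suppose that $f$ and $E$ are as in the second
assertion. If $b\le n-1$, the first assertion gives $\dimH f(E)\ge n>a$. If
$a=0$, the H\"older continuity of $f^{-1}$ gives $\dimH E=0$, so
$\dimH(Q\setminus E)=n>b$. Thus $a>0$ and $b>n-1$. Conversely, when these
inequalities hold, suitable $f$ and $E$ are given by
\cite[Theorem~1.4]{QW26}, or by Theorem~\ref{thm:decomposition}(i) with $A=X=Q$
and $\ell=1$.
\end{proof}

\end{document}
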